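\documentclass[10pt,letterpaper]{article}
\usepackage[left=1in,right=1in,top=1.3in,bottom=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Dscr}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ann}{Ann}
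\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\wdim}{wdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator*{\colim}{colim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]
  {\renewcommand\theinnercor{#1}\innercor}{\endinnercor}
\newtheorem{innerprop}{Proposition}
\newenvironment{customprop}[1]
  {\renewcommand\theinnerprop{#1}\innerprop}{\endinnerprop}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Non-Noetherian regular rings as derived splinters}
\author{Claude}
\date{Autonomous unpublished manuscript}

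\begin{document}
\maketitle

\begin{abstract}
\noindent
We extend the theorem of Antieau and Datta that valuation rings are derived
splinters to universally cohesive regular domains of arbitrary weak dimension.
Such a domain splits off along every proper surjection, finitely presented or
not, if it contains a field or is a localization of an integral extension of a
finitely generated algebra over a valuation ring. It splits off along every
proper birational morphism with no further hypothesis. We also answer two
questions of Antieau and Datta: smooth algebras over valuation rings are derived
splinters, but a directed colimit of derived splinters need not be one.
\end{abstract}

\section{Introduction}

A coherent ring is called \emph{regular} if all of its finitely presented modules
have finite projective dimension. This notion, due to Bertin \cite{Ber72},
includes both Noetherian regular rings and valuation rings; the latter are the
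regular local rings of weak dimension at most $1$. Both classes consist of
\emph{derived splinters}, that is, of rings $R$ for which
$R\to\RG(X,\cO_X)$ splits in $\Dscr(R)$ whenever $X\to\Spec(R)$ is proper,
surjective and finitely presented. For Noetherian regular rings this is Bhatt's
derived form \cite{Bha18} of the direct summand theorem of Hochster \cite{Hoc73}
and Andr\'e \cite{And18}. For valuation rings it is the main theorem of Antieau
and Datta \cite[Thm.~5.0.1]{AD20}, who do not even need $X$ to be finitely
presented. Our purpose is to prove a common generalization. As in \cite{AD20}, a
ring is \emph{universally cohesive} if every finitely presented algebra over it
is coherent, and is a \emph{splinter} if the splitting above holds when $X$ is
moreover finite.

\begin{customthm}{\ref{thm:main}}
Let $R$ be a regular ring. Suppose that for each maximal ideal $\fm$, the ring
$R_\fm$
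\begin{enumerate}
\item[{\rm (a)}] contains a field, or
\item[{\rm (b)}] is a localization of a ring that is integral over a finitely
generated algebra over a valuation ring, or
\item[{\rm (c)}] has a faithfully flat algebra that is a directed colimit of
Noetherian regular rings.
\end{enumerate}
Then $R$ is a splinter. If $R$ is universally cohesive, then it is a derived
splinter. If in addition $R$ is a domain, then $R\to\RG(X,\cO_X)$ splits for
every proper surjective morphism $X\to\Spec(R)$.
\end{customthm}

The closest earlier results concern finite morphisms. Antieau and Datta proved
that smooth algebras over valuation rings are splinters
\cite[Thm.~5.3.2]{AD20}, and asked whether they are derived splinters. Lyu
recently proved that a local ring of finite weak dimension that is essentially
finitely presented over a valuation ring is a splinter
\cite[Thm.~5.1.3]{Lyu26}. Case (b) contains Lyu's theorem, allows infinite
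integral extensions, and passes from finite to proper morphisms. In particular,
it answers the question.

\begin{customcor}{\ref{cor:prufer}}
Let $\Lambda$ be a Pr\"ufer domain, for instance a valuation ring. Every smooth
$\Lambda$-algebra is a derived splinter. If $R$ is a regular domain essentially
of finite type over $\Lambda$, then $R\to\RG(X,\cO_X)$ splits for every proper
surjective morphism $X\to\Spec(R)$.
\end{customcor}

Over a valuation ring, one removes the finite presentation hypothesis by killing
torsion, which makes $X$ flat and hence finitely presented. This is not possible
in higher weak dimension. We show instead that a projective alteration agrees
with a finitely presented scheme outside a locus of large depth, and that this
locus is invisible to duality (Proposition~\ref{prop:fp}). Together with a trace
argument of Bhatt, this gives a result that needs none of the conditions
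(a)--(c).

\begin{customprop}{\ref{prop:index}}
Let $R$ be a universally cohesive regular domain and let $X\to\Spec(R)$ be
proper. If the generic fiber has a zero-cycle of degree $d$, then multiplication
by $d$ on $R$ factors through $R\to\RG(X,\cO_X)$. In particular, this map splits
if $X\to\Spec(R)$ is birational.
\end{customprop}

In prime characteristic we use the flatness of Frobenius, as in the classical
proofs of the direct summand theorem. In mixed characteristic we follow the
strategy of \cite{Lyu26}, which is to build a flat algebra out of the completed
absolute integral closures of Noetherian approximations. The approximations are
those of \cite{AD20}, and the deep input is Bhatt's work \cite{Bha20}.

Antieau and Datta also asked whether directed colimits of derived splinters are
derived splinters \cite[Rem.~5.3.3(2)]{AD20}. Lyu proved the birational analogue
when the colimit is Noetherian \cite[Thm.~4.4]{Lyu22}, and a variant of that
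argument works when the colimit is universally cohesive
(Corollary~\ref{cor:colimit}); this accounts for case (c). In general the answer
is negative.

\begin{customthm}{\ref{thm:counter}}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a
directed union of smooth $k$-algebras that is not a derived splinter, although
all of its local rings are Noetherian and regular.
\end{customthm}

One would like to drop (a)--(c) from Theorem~\ref{thm:main} for universally
cohesive rings. We have not been able to do so; Remark~\ref{rem:final} describes
the case that remains.

\section{Preliminaries}

All rings are commutative. We write $\wdim R$ for the weak global dimension of
$R$. For a finitely generated ideal $I$, the functor $\RG_I$ is the tensor
product with the extended \v{C}ech complex on a set of generators. It depends
only on $V(I)$ and computes cohomology with supports in $V(I)$.

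\subsection{Regular rings}

Regular rings are coherent by definition, and are not assumed Noetherian. Over a
coherent local ring, every finitely presented module has a minimal resolution by
finite free modules, and the weak dimension of the ring is the supremum of the
lengths of these resolutions \cite[Chap.~2]{Gla89}. A regular local ring is a
domain \cite[Cor.~4.3]{Ber72}. Regularity passes to localizations, and universal
cohesiveness passes to localizations and to finitely presented algebras
\cite[\S2.3]{AD20}. The next lemma is a form of Hilbert's syzygy theorem.

\begin{lemma}\label{lem:smooth}
If $R$ is universally cohesive and regular, then so is every smooth $R$-algebra.
\end{lemma}

\begin{proof}
First let $M$ be a finitely presented module over $R[T_1,\dots,T_n]$. Write
$M=N/(T_0-1)N$, where $N$ is a finitely presented graded module over the coherent
ring $S=R[T_0,\dots,T_n]$. The Koszul complex shows that $N\Lot_SR$ has bounded,
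finitely presented cohomology, so it is perfect over $R$. Hence, if $Z$ is a
sufficiently high finitely presented graded syzygy of $N$, then $Z\Lot_SR$ is a
projective $R$-module in degree $0$. By the graded Nakayama lemma, $Z$ is
projective over $S$. Dehomogenization is exact, so $\pd M<\infty$.

Now let $A$ be smooth over $R$ and let $M$ be a finitely presented $A$-module.
Presenting $A$ as a quotient of a polynomial ring, we see that $M$ has finite
flat dimension over $R$. Since $A$ is perfect over $A\otimes_RA$, the formula
$M\Lot_A(-)\simeq(M\Lot_R(-))\Lot_{A\otimes_RA}A$ shows that $M$ has finite flat
dimension over $A$. As $A$ is coherent, $\pd_AM<\infty$.
\end{proof}

\subsection{Trace ideals and directed colimits}

Let $X$ be a proper $R$-scheme. Following \cite{Lyu22}, let $\ft(X/R)$ be the
image of the map
\[
\Hom_{\Dscr(R)}(\RG(X,\cO_X),R)\longrightarrow R
\]
given by evaluation at $1$. Thus $R\to\RG(X,\cO_X)$ splits if and only if
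$\ft(X/R)=R$. If there is an $R$-morphism $Y\to X$, then
$\ft(Y/R)\subseteq\ft(X/R)$.

\begin{definition}
A \emph{cover} of $R$ is a proper, surjective, finitely presented morphism
$X\to\Spec(R)$. It is \emph{admissible} if $\RG(X,\cO_X)$ is pseudo-coherent.
\end{definition}

Finite covers of coherent rings are admissible. If $R$ is universally cohesive,
then $\RG(X,\cO_X)$ has bounded, finitely presented cohomology for every cover
$X$, by Fujiwara and Kato \cite[Chap.~I, Thm.~8.1.3]{FK18}. In that case every
cover is admissible, and $\RG(X,\cO_X)$ is perfect if $R$ is also regular.

\begin{lemma}\label{lem:basechange}
Let $X$ be an admissible cover of $R$. For a flat $R$-algebra $C$, the cover
$X_C$ is admissible and $\ft(X_C/C)=\ft(X/R)C$. If $R$ is coherent, then
$\ft(X/R)$ is finitely generated.
\end{lemma}

\begin{proof}
Represent $\RG(X,\cO_X)$ by a bounded above complex $E$ of finite free modules,
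and $1$ by a cocycle $e\in E^0$. Put $M=\coker(E^{-1}\to E^0)$. Then $\ft(X/R)$
is the image of the map $\Hom_R(M,R)\to R$ given by evaluation at $e$. The
complex $E\otimes_RC$ represents $\RG(X_C,\cO_{X_C})$. As $M$ is finitely
presented, $\Hom_R(M,R)\otimes_RC=\Hom_R(M,C)$, and $\Hom_R(M,R)$ is finitely
generated if $R$ is coherent.
\end{proof}

Derived pushforward does not commute with the transition maps of a general
directed system. As in \cite[\S4]{Lyu22}, we avoid this difficulty by descending
a finite free complex that maps to the \v{C}ech complex.

\begin{lemma}\label{lem:approx}
Let $X$ be an admissible cover of $R$, and let $R\to R'\to C$ be ring maps with
$C$ flat over $R$. Let $R'=\colim A_i$ be a directed colimit of rings. Suppose
that for every $i$ and every cover $Y$ of $A_i$, the map $A_i\to C$ factors in
$\Dscr(A_i)$ through $A_i\to\RG(Y,\cO_Y)$. Then $\ft(X/R)C=C$.
\end{lemma}

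\begin{proof}
The scheme $X_{R'}$ is the base change of a cover $X_0$ of some $A_0$
\cite[Tags 01ZM, 07RR, 081F]{Stacks}. Fix a finite affine open covering of $X_0$.
For $i\geq0$, let $K_i$ be the resulting \v{C}ech complex of the structure sheaf
of $X_0\otimes_{A_0}A_i$. Then $K=\colim K_i$ represents
$\RG(X_{R'},\cO_{X_{R'}})$. Take $E$, $e$ and $M$ as in the preceding proof.
Pullback is represented by an $R$-linear chain map $u\colon E\to K$, and $u(e)=1$
because $K$ vanishes in negative degrees.

Let $G$ be the subcomplex of $E\otimes_RR'$ formed by the terms of degree at
least $-1$. The complex $G$, the cocycle $e$ and the chain map $G\to K$ are
described by finitely many elements and equations. For large $i$ they therefore
descend to a bounded complex $G_i$ of finite free $A_i$-modules, a cocycle $e_i$,
and a chain map $G_i\to K_i$ sending $e_i$ to $1$. Compose this with the morphism
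$K_i\to C$ in $\Dscr(A_i)$ given by the hypothesis. The composite is represented
by a chain map $G_i\to C$ sending $e_i$ to $1$. It induces an $R$-linear map
$M\to C$ sending $e$ to $1$. By flatness, $1\in\ft(X/R)C$.
\end{proof}

\begin{corollary}\label{cor:colimit}
Suppose that $R$ has a faithfully flat algebra $R'$ that is a directed colimit of
derived splinters. Then $\ft(X/R)=R$ for every admissible cover $X$. In
particular, $R$ is a derived splinter if it is universally cohesive.
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:approx} with $C=R'$.
\end{proof}

\section{Some homological properties of regular rings}

\subsection{Local cohomology and flatness}

The two lemmas below are versions of the Auslander--Buchsbaum formula and the
acyclicity lemma, whose non-Noetherian forms are treated in \cite{Nor76}. We give
direct proofs of what we need. For an integer $m\geq0$, put
\[
\Sigma_m(R)=\{\fp\in\Spec(R):\wdim R_\fp\geq m\}.
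\]

\begin{lemma}\label{lem:depth}
Let $R$ be a regular ring.
\begin{enumerate}
\item[{\rm (i)}] The set $\Sigma_m(R)$ is a union of closed sets $V(I)$ with $I$
finitely generated.
\item[{\rm (ii)}] If $I$ is finitely generated and $V(I)\subseteq\Sigma_m(R)$,
then $H^i_I(R)=0$ for $i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $m\geq1$. If $\fp\in\Sigma_m(R)$, there is a finitely presented
$R$-module $M$ with $m\leq\pd M_\fp<\infty$. Passing to a syzygy, we arrange that
$\pd M_\fp=m$. The support of the finitely presented module $\Ext^m_R(M,R)$
contains $\fp$, lies in $\Sigma_m(R)$, and is cut out by a finitely generated
Fitting ideal. This proves (i).

For (ii), let $i$ be the least integer with $H=H^i_I(R)\neq0$, if there is one.
Choose $0\neq h\in H$ and a prime $\fp$ minimal over $\Ann(h)$. Then
$\fp\in V(I)$, and we localize at $\fp$. Every finitely generated ideal contained
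in $\fp$ now acts nilpotently on $Rh$, so it kills a nonzero element of $H$.
Choose a finitely presented module $M$ whose minimal resolution $F$ has length
$r\geq m$. Since $\RG_I(M)\simeq F\otimes_R\RG_I(R)$, we have
\[
H^{i-r}_I(M)=\ker(F_r\otimes_RH\to F_{r-1}\otimes_RH).
\]
This is nonzero, as the entries of $F_r\to F_{r-1}$ lie in $\fp$. Hence
$i\geq r\geq m$.
\end{proof}

\begin{lemma}\label{lem:flat}
Let $N$ be a module over a regular ring $R$. Suppose that for every $m$, each
$\fp\in\Sigma_m(R)$ contains a finitely generated ideal $I$ with $H^i_I(N)=0$ for
$i<m$. Then $N$ is flat.
\end{lemma}

\begin{proof}
Otherwise there are a finitely presented module $M$ and a largest $j>0$ with
$H=\Tor_j^R(M,N)\neq0$. Choose $0\neq h\in H$ and a prime $\fp$ minimal over
$\Ann(h)$. Put $m=\pd M_\fp$, and take $I\subseteq\fp$ as in the hypothesis. After
localizing at $\fp$, the complex $\RG_I(M\Lot_RN)\simeq M\Lot_R\RG_I(N)$ has no
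cohomology in negative degrees. But its cohomology in degree $-j$ is $H^0_I(H)$,
which contains $h\neq0$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $R$ be a regular ring.
\begin{enumerate}
\item[{\rm (i)}] If $R$ is an $\FF_p$-algebra, then its Frobenius endomorphism $F$
is flat.
\item[{\rm (ii)}] If $R$ is a localization of an integral extension of a regular
ring $P$, then every $R$-module that is flat over $P$ is flat over $R$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from the two lemmas, because $H^i_I(F_*R)=F_*H^i_I(R)$.

For (ii), let $\fp\in\Sigma_m(R)$ lie over $\fq\in\Spec(P)$. We claim that
$\fq\in\Sigma_m(P)$. By Lemma~\ref{lem:depth}(i), there is a finitely generated
ideal $I\subseteq\fp R_\fp$ with $V(I)\subseteq\Sigma_m(R_\fp)$. Since
$\fp R_\fp$ is the radical of $\fq R_\fp$, there is a finitely generated ideal
$J\subseteq\fq$ with $V(JR_\fp)\subseteq V(I)$. Thus $\RG_J(R_\fp)$ lies in
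degrees at least $m$. On the other hand,
\[
\kappa(\fq)\Lot_{P_\fq}\RG_J(R_\fp)\simeq\kappa(\fq)\Lot_{P_\fq}R_\fp
\]
has nonzero cohomology in degree $0$. So $\kappa(\fq)$ has flat dimension at
least $m$, which proves the claim. Lemma~\ref{lem:depth} now gives a finitely
generated ideal $J'\subseteq\fq$ with $H^i_{J'}(P)=0$ for $i<m$. If an $R$-module
$N$ is flat over $P$, then $H^i_{J'R}(N)=H^i_{J'}(P)\otimes_PN$, and
Lemma~\ref{lem:flat} applies.
\end{proof}

\subsection{Removing finite presentation}

The following estimate would be clear in the Noetherian case. It needs an
argument in general, since weak dimension need not increase along a proper
specialization, as a valuation ring of rank two shows.

\begin{lemma}\label{lem:jump}
Let $R$ be a domain and $P=R[T_1,\dots,T_n]$. Let $\fP\subsetneq\fQ$ be primes of
$P$ such that $\fP\cap R=0$ and $P/\fP$ is algebraic over $R$. Then
$\wdim P_\fQ\geq n+1$.
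\end{lemma}

\begin{proof}
The ring $W=P_\fQ/\fP P_\fQ$ is a local domain with maximal ideal $\fm_W\neq0$.
Let $t_i\in W$ be the image of $T_i$, and choose $0\neq f_i\in R[T_i]$ with
$f_i(t_i)=0$. In $W[T_i]$, write
\[
f_i=h_ig_i,\qquad h_i=(T_i-t_i)^{e_i},\qquad e_i\geq1,\qquad g_i(t_i)\neq0.
\]
Put $\delta=\prod_ig_i(t_i)$. Every nonzero element of $W$ divides a nonzero
element of $R$, so we may choose $0\neq a\in R\cap\delta\fm_W$. Then
$\delta\notin aW$. Let
\[
N=W[T_1,\dots,T_n]/(h_1,\dots,h_n,a),
\]
regarded as a $P$-algebra through $R[T]\subseteq W[T]$. The ring $N$ is local and
its maximal ideal lies over $\fQ$. It is therefore a $P_\fQ$-algebra, and it
suffices to show that $\Tor^P_{n+1}(N,N)\neq0$.

The sequence $h_1,\dots,h_n,a$ is regular in $W[T]$, so its Koszul complex $K'$
resolves $N$. Let $K$ be the Koszul complex of $f_1,\dots,f_n,a$ over $P$. The
factorizations of the $f_i$ give a chain map $K\to K'$ that is multiplication by
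$g=\prod_ig_i$ in top degree. Up to homotopy, it factors through a free
resolution of $N$ over $P$. The differentials of $K\otimes_PN$ and
$K'\otimes_{W[T]}N$ are zero, so we obtain maps
\[
N=H_{n+1}(K\otimes_PN)\longrightarrow\Tor^P_{n+1}(N,N)\longrightarrow
H_{n+1}(K'\otimes_{W[T]}N)=N
\]
whose composite is multiplication by $g$. Finally $g\neq0$ in $N$, because the
map $N\to W/aW$ given by $T_i\mapsto t_i$ sends $g$ to $\delta$.
\end{proof}

\begin{proposition}\label{prop:fp}
Let $R$ be a universally cohesive regular domain, let $X$ be a proper $R$-scheme,
and let $x$ be a closed point of its generic fiber. Then there is a cover $X'$ of
$R$ with generic fiber $\Spec\kappa(x)$ such that $\ft(X'/R)\subseteq\ft(X/R)$.
\end{proposition}

\begin{proof}
Replace $X$ by the reduced closure of $x$, and apply Chow's lemma
\cite[Thm.~5.6.1]{EGAII}, which holds over any affine base for schemes with
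finitely many irreducible components. These steps can only shrink $\ft(X/R)$. We
may thus assume that $X$ is an integral closed subscheme of $\PP=\PP^n_R$ with
generic fiber $\Spec\kappa(x)$.

Write $X$ as the filtered intersection of the finitely presented closed
subschemes $X_\lambda\subseteq\PP$ containing it. By generic flatness
\cite[Tag 052A]{Stacks}, there is $0\neq a\in R$ such that $X[1/a]$ is finitely
presented over $R[1/a]$. Hence $X_\lambda[1/a]=X[1/a]$ for large $\lambda$. Put
\[
Z_\lambda=X_\lambda\cap V(a),\qquad
\Sigma=\{y\in\PP:\wdim\cO_{\PP,y}\geq n+1\}.
\]
The standard affine charts of $\PP$ are regular by Lemma~\ref{lem:smooth}, so
$\Sigma$ is open in the constructible topology by Lemma~\ref{lem:depth}(i). The
intersection of the $Z_\lambda$ is $X\cap V(a)$, which lies in $\Sigma$ by
Lemma~\ref{lem:jump}. The constructible topology is compact, so
$Z_\lambda\subseteq\Sigma$ for large $\lambda$. Fix such a large $\lambda$, and
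put $X'=X_\lambda$ and $Z=Z_\lambda$. Then $X'$ is a cover with the required
generic fiber.

Let $\cI=\ker(\cO_{X'}\to\cO_X)$, a quasi-coherent sheaf supported on $Z$, and
let $\omega=\cO_\PP(-n-1)$. Serre duality holds for every object of
$\Dscr_{\mathrm{qc}}(\PP)$, since it holds for the generators $\cO_\PP(j)$ and
both sides turn direct sums into products. Therefore
\[
\Hom_{\Dscr(R)}(\RG(\PP,\cI),R)=\Hom(\cI,\omega[n])
=\Hom(\cI,\mathbf{R}\underline{\Gamma}_Z(\omega)[n]).
\]
By Lemma~\ref{lem:depth}(ii), the complex
$\mathbf{R}\underline{\Gamma}_Z(\omega)[n]$ lies in degrees at least $1$, so this
group is zero. Consequently every morphism $\RG(X',\cO_{X'})\to R$ factors
through $\RG(X,\cO_X)$, and $\ft(X'/R)\subseteq\ft(X/R)$.
\end{proof}

\section{An ind-smooth ring that is not a derived splinter}

Admissibility cannot be omitted from Corollary~\ref{cor:colimit}. The reason is
that a splitting over a colimit of rings can impose conditions at all stages
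simultaneously. We arrange for these to be conditions that no Frobenius splitting
of affine $3$-space satisfies.

\begin{theorem}\label{thm:counter}
Let $k$ be an algebraically closed field of characteristic $p>0$. There is a
directed union of smooth $k$-algebras that is not a derived splinter, although
all of its local rings are Noetherian and regular.
\end{theorem}

Let $S=k[x,y,z]$ and $A=S^p=k[x^p,y^p,z^p]$. Choose finitely many lines through
the origin of $\Spec(S)$ such that no nonzero form of degree $3p-3$ vanishes on
all of them. Let $\fl_1,\dots,\fl_r\subset S$ be their ideals, and put
$\fp_i=\fl_i\cap A$.

\begin{lemma}\label{lem:nosplitting}
There is no $A$-linear map $\varphi\colon S\to A$ with $\varphi(1)=1$ and
$\varphi(\fl_i^p)\subseteq\fp_i$ for all $i$. Here $\fl_i^p$ is the ordinary
power of the ideal $\fl_i$.
\end{lemma}

\begin{proof}
The monomials $x^ay^bz^c$ with $0\leq a,b,c<p$ form a basis of $S$ over $A$. The
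coordinate function $\tau$ of $(xyz)^{p-1}$ freely generates $\Hom_A(S,A)$ over
$S$. Suppose that $\varphi$ exists, and write $\varphi(s)=\tau(gs)$ with
$g\in S$.

We claim that $g\in\fl_i$ for each $i$. A linear change of coordinates preserves
$A$ and multiplies the generator $\tau$ by a unit, so for the claim we may assume
$\fl_i=(x,y)$. Write $g=\sum g_{abc}x^ay^bz^c$ in the basis above. As
$2p-2\geq p$, we have
\[
g_{00c}=\varphi\big((xy)^{p-1}z^{p-1-c}\big)\in\fp_i\qquad(0\leq c<p),
\]
which proves the claim. The component of $g$ of degree $3p-3$ thus vanishes on
all the lines, and so is zero. But $\tau(g)=1$ forces the monomial $(xyz)^{p-1}$
to occur in $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Each $A/\fp_i$ is a polynomial ring in one variable. Let $B=\prod_iA/\fp_i$,
write $\bar a\in B$ for the image of $a\in A$, and consider the $A$-algebra
\[
R=\Big\{(a,b_1,b_2,\dots)\in A\times\prod_{n\geq1}B\ :\
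b_n=\bar a\text{ for all large }n\Big\}.
\]
It is the increasing union of the smooth $k$-algebras $A\times B^m$. Let
$\epsilon_{n,i}\in R$ be the idempotent of the factor $A/\fp_i$ in the $n$th copy
of $B$. A prime of $R$ either misses some $\epsilon_{n,i}$ or contains them all.
Accordingly, its local ring is a local ring of some $A/\fp_i$ or of $A$.

Let $X$ be the blowup of $\Spec(S)$ in $\fl_1\cdots\fl_r$. This is a cover of $A$,
so $X_R$ is a cover of $R$. The ideal $\fl_i\cO_X$ is invertible, hence locally
generated by one of two linear forms generating $\fl_i$. It follows that
$\fl_i^p\cO_X=\fp_i\cO_X$. Since $\epsilon_{n,i}\fp_i=0$ in $R$, we get
$\epsilon_{n,i}s=0$ in $\Gamma(X_R,\cO_{X_R})$ for all $s\in\fl_i^p$ and all $n$.

If $R$ were a derived splinter, there would be an $R$-linear map
$\Phi\colon\Gamma(X_R,\cO_{X_R})\to R$ with $\Phi(1)=1$. For $s\in S$, let
$\varphi(s)\in A$ be the first coordinate of $\Phi(s)$. Then $\varphi$ is
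$A$-linear and $\varphi(1)=1$. For $s\in\fl_i^p$ we have
$\epsilon_{n,i}\Phi(s)=0$ for all $n$, and taking $n$ large gives
$\varphi(s)\in\fp_i$. This contradicts Lemma~\ref{lem:nosplitting}.
\end{proof}

\section{Regular rings as derived splinters}

We now come to the main result. Its proof treats characteristic zero, prime
characteristic and mixed characteristic by different methods.

\begin{theorem}\label{thm:main}
Let $R$ be a regular ring. Suppose that for each maximal ideal $\fm$, the ring
$R_\fm$
\begin{enumerate}
\item[{\rm (a)}] contains a field, or
\item[{\rm (b)}] is a localization of a ring that is integral over a finitely
generated algebra over a valuation ring, or
\item[{\rm (c)}] has a faithfully flat algebra that is a directed colimit of
Noetherian regular rings.
\end{enumerate}
Then $R$ is a splinter. If $R$ is universally cohesive, then it is a derived
splinter. If in addition $R$ is a domain, then $R\to\RG(X,\cO_X)$ splits for
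every proper surjective morphism $X\to\Spec(R)$.
\end{theorem}

\begin{corollary}\label{cor:prufer}
Let $\Lambda$ be a Pr\"ufer domain, for instance a valuation ring. Every smooth
$\Lambda$-algebra is a derived splinter. If $R$ is a regular domain essentially
of finite type over $\Lambda$, then $R\to\RG(X,\cO_X)$ splits for every proper
surjective morphism $X\to\Spec(R)$.
\end{corollary}

\begin{proof}
All of these rings satisfy (b). A Pr\"ufer domain is regular, and it is
universally cohesive by \cite[Cor.~5.0.3]{AD20}. So the first assertion follows
from Lemma~\ref{lem:smooth} and the theorem. For the second, replace $\Lambda$ by
its image in $R$, which is again a Pr\"ufer domain. Then $R$ is a localization of
a finitely generated flat $\Lambda$-algebra. Such an algebra is finitely
presented \cite[Part~I, Cor.~3.4.7]{RG71}, so $R$ is universally cohesive.
\end{proof}

\subsection{Splitting using the trace}

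The argument for the next lemma is due to Bhatt; see \cite[Lem.~3.16]{LV24} for
the birational Noetherian case.

\begin{lemma}\label{lem:trace}
Let $R$ be a domain with fraction field $K$, and let $X$ be a cover of $R$ such
that $E=\RG(X,\cO_X)$ is perfect. Then $\chi(X_K,\cO_{X_K})\in\ft(X/R)$.
\end{lemma}

\begin{proof}
The multiplication $E\Lot_RE\to E$ and the evaluation map give a composite
\[
E\longrightarrow\mathbf{R}\!\Hom_R(E,E)\simeq E^\vee\Lot_RE\longrightarrow R.
\]
It sends $1$ to the trace of the identity of $E$. Computed over $K$, this trace
is $\chi(X_K,\cO_{X_K})$.
\end{proof}

\begin{proposition}\label{prop:index}
Let $R$ be a universally cohesive regular domain and let $X\to\Spec(R)$ be
proper. If the generic fiber has a zero-cycle of degree $d$, then multiplication
by $d$ on $R$ factors through $R\to\RG(X,\cO_X)$. In particular, this map splits
if $X\to\Spec(R)$ is birational.
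\end{proposition}

\begin{proof}
It suffices to show that the ideal $\ft(X/R)$ contains the degree of each closed
point $x$ of the generic fiber. Take $X'$ as in Proposition~\ref{prop:fp}. The
complex $\RG(X',\cO_{X'})$ is perfect, so Lemma~\ref{lem:trace} gives
$[\kappa(x):\Frac(R)]\in\ft(X'/R)\subseteq\ft(X/R)$.
\end{proof}

\subsection{Splitting using Frobenius}

\begin{proposition}\label{prop:charp}
Let $R$ be a regular local $\FF_p$-algebra. Then $\ft(X/R)=R$ for every
admissible cover $X$.
\end{proposition}

\begin{proof}
Put $\ft=\ft(X/R)$, and let $X^{(p)}$ be the base change of $X$ along
$F\colon R\to R$. The relative Frobenius is an $R$-morphism $X\to X^{(p)}$. By
Corollary~\ref{cor:flat}(i) and Lemma~\ref{lem:basechange},
\[
\ft\subseteq\ft(X^{(p)}/R)=F(\ft)R\subseteq\ft^2.
\]
The same lemma shows that $\ft$ is finitely generated. It also shows that
$\ft\neq0$, since $R$ is a domain and every cover of a field splits. Nakayama's
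lemma gives $\ft=R$.
\end{proof}

\subsection{Splitting using absolute integral closures}

Fix a prime $p$. For a domain $A$, let $A^+$ be an absolute integral closure. A
hat denotes $p$-adic completion. We use the following two results of
\cite[Thms.~5.16 and 1.11]{Bha20}; the second is attributed there to Bhatt and
Lurie.

\begin{theorem}[\cite{Bha20}]\label{thm:bhatt}
\leavevmode
\begin{enumerate}
\item[{\rm (i)}] If $A$ is an excellent regular local ring of residue
characteristic $p$, then $\widehat{A^+}$ is faithfully flat over $A$.
\item[{\rm (ii)}] If $Y\to\Spec(A)$ is a proper morphism of $p$-torsion free
Noetherian schemes, then there is a finite surjection $Y'\to Y$ such that
$\RG(Y,\cO_Y/p)\to\RG(Y',\cO_{Y'}/p)$ factors through the natural map
$H^0(Y',\cO_{Y'})/p\to\RG(Y',\cO_{Y'}/p)$.
\end{enumerate}
\end{theorem}

We record a known consequence of (ii).

\begin{corollary}\label{cor:factor}
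If $A$ is a Noetherian domain of characteristic $0$ and $Y$ is a cover of $A$,
then $A\to\widehat{A^+}$ factors in $\Dscr(A)$ through $A\to\RG(Y,\cO_Y)$.
\end{corollary}

\begin{proof}
Passing to the closure of a closed point of the generic fiber, we may assume that
$Y$ is integral, with function field contained in $\Frac(A^+)$. Let $Y^+$ be the
normalization of $Y$ in $\Frac(A^+)$. By properness, $H^0(Y^+,\cO_{Y^+})=A^+$. The
scheme $Y^+$ is a cofiltered limit of integral schemes $Y_\alpha$ finite over
$Y$, and $Y^+\to Y_\alpha$ factors through any finite surjection onto $Y_\alpha$.
Applying Theorem~\ref{thm:bhatt}(ii) to each $Y_\alpha$ gives
$A^+/p\simeq\RG(Y^+,\cO_{Y^+}/p)$. So $\widehat{A^+}$ is the derived
$p$-completion of $\RG(Y^+,\cO_{Y^+})$, and pullback to $Y^+$ gives the
factorization.
\end{proof}

\begin{proposition}\label{prop:mixed}
Let $(R,\fm)$ be a regular local ring of mixed characteristic $(0,p)$. Suppose
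that there are subrings $P\subseteq S\subseteq R$ such that $P$ is regular, $S$
is integral over $P$, and $R$ is a localization of $S$. Suppose also that $P$ has
a faithfully flat algebra $P'$ that is a directed union of excellent regular
domains $P_i$. Then $\ft(X/R)=R$ for every admissible cover $X$.
\end{proposition}

\begin{proof}
Choose a prime $\fn$ of $S\otimes_PP'$ over $\fm\cap S$, and a minimal prime
$\fn_0\subseteq\fn$. The ring $S\otimes_PP'$ embeds in $\Frac(S)\otimes_PP'$,
which is flat over $P'$. Since minimal primes consist of zerodivisors,
$\fn_0\cap P'=0$. Thus $(S\otimes_PP')/\fn_0$ is an integral extension domain of
$P'$, and we embed it in $(P')^+$. Choose a prime $\fP$ of $(P')^+$ over
$\fn/\fn_0$. We obtain a local homomorphism of $P$-algebras
\[
R\longrightarrow R'=((P')^+)_\fP.
\]
Let $P_i^+$ be the integral closure of $P_i$ in $(P')^+$, and let $L_i$ be its
localization at $\fP\cap P_i^+$. Then $R'=\bigcup_iL_i$. Define an $R'$-algebra
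\[
C=\colim_i\widehat{L_i}.
\]
We have $C/pC=R'/pR'$, and hence $\fm C\neq C$.

Theorem~\ref{thm:bhatt}(i), applied to the localization of $P_i$ at
$\fP\cap P_i$, shows that $L_i/p^n$ is flat over $P_i/p^n$ for all $n$. Since
$P_i$ is Noetherian, $\widehat{L_i}$ is flat over $P_i$ \cite[Tag 0912]{Stacks}.
In the colimit, $C$ is flat over $P'$, and so over $P$. By
Corollary~\ref{cor:flat}(ii), $C$ is flat over $R$.

Now write $R'$ as the directed union of its finitely generated
$\ZZ$-subalgebras $A$. Each $A$ lies in some $L_i$. As $L_i$ is an absolutely
integrally closed domain, it contains a copy of $A^+$, so $A\to C$ factors
through $\widehat{A^+}$. By Corollary~\ref{cor:factor}, the hypothesis of
Lemma~\ref{lem:approx} holds. Therefore $\ft(X/R)C=C$, and $\ft(X/R)$ is not
contained in $\fm$.
\end{proof}

\begin{lemma}\label{lem:normalization}
Let $(R,\fm)$ be a regular local ring of mixed characteristic that satisfies
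condition {\rm (b)} of Theorem~\ref{thm:main}. Then $R$ satisfies the hypotheses
of Proposition~\ref{prop:mixed}.
\end{lemma}

\begin{proof}
Taking images in the domain $R$, we have subrings
$V\subseteq D\subseteq D'\subseteq R$, where $V$ is a valuation ring, $D$ is
finitely generated over $V$, $D'$ is integral over $D$, and $R$ is a localization
of $D'$. Localizing them at $\fm\cap V$, we may assume that $V\to R$ is local.
Let $n$ be the transcendence degree of $\Frac(D)$ over $\Frac(V)$. The special
fiber $D/\fm_VD$ is nonzero, so it has dimension $n$ \cite[Tag 00QK]{Stacks}.
Lifting a Noether normalization of this fiber gives a map
$P=V[T_1,\dots,T_n]\to D$ that is quasi-finite at $\fm\cap D$.

Let $S_0$ and $S$ be the integral closures of $P$ in $D$ and in $D'$. By
Zariski's main theorem \cite[Tag 00Q9]{Stacks}, there is $g\in S_0\setminus\fm$
with $S_0[1/g]=D[1/g]$. Comparing transcendence degrees shows that $P\to D$ is
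injective. Moreover $D'[1/g]$ is integral over $S_0[1/g]$, so it equals $S[1/g]$.
Hence $R$ is a localization of $S$.

The ring $P$ is regular by Lemma~\ref{lem:smooth}. Let $\overline V$ be a
valuation ring dominating $V$ whose fraction field is algebraically closed. By
\cite[Cor.~4.2.4]{AD20}, a result credited there to Elmanto and Hoyois,
$\overline V$ is the directed union of its regular finitely generated
$\ZZ_{(p)}$-subalgebras. So we may take $P'=\overline V[T_1,\dots,T_n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X$ be a cover of $R$, and assume that $X$ is finite or that $R$ is
universally cohesive. Then $X$ is admissible. To prove that $\ft(X/R)=R$, we may
assume by Lemma~\ref{lem:basechange} that $R$ is local, and hence a domain.

If $R$ contains $\QQ$, apply Lemma~\ref{lem:trace} when $X$ is finite and
Proposition~\ref{prop:index} when $R$ is universally cohesive. In both cases
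$\ft(X/R)$ contains a positive integer. If $R$ contains $\FF_p$, apply
Proposition~\ref{prop:charp}. This settles (a). In case (b) we may now assume
that $R$ has mixed characteristic, and we apply Lemma~\ref{lem:normalization} and
Proposition~\ref{prop:mixed}. Case (c) follows from Corollary~\ref{cor:colimit},
since Noetherian regular rings are derived splinters (see \cite{Bha18} and
\cite[Thm.~5.3.1]{AD20}).

Finally, let $R$ be a universally cohesive domain as in the theorem, and let
$X\to\Spec(R)$ be any proper surjection. Proposition~\ref{prop:fp} gives a cover
$X'$ with $\ft(X'/R)\subseteq\ft(X/R)$, and we have just shown that
$\ft(X'/R)=R$.
\end{proof}

\begin{remark}\label{rem:final}
\leavevmode
\begin{enumerate}
\item[(1)] The last assertion of Theorem~\ref{thm:main} can fail if $R$ is not a
domain. Let $R$ be the ring of eventually constant sequences in a field. It is
universally cohesive and regular, being a colimit of finite products of fields
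along flat maps. Let $R_0$ and $R_1$ be the quotients obtained by restricting to
the even and to the odd indices. Then $R\to R_0\times R_1$ is finite and
surjective on spectra. It does not split, because every $R$-linear map
$R_i\to R$ takes values in the sequences with finite support.

\item[(2)] We leave open the following question: \emph{is every universally
cohesive regular ring a derived splinter?} By the results above, the remaining
case is that of a local ring of mixed characteristic $(0,p)$ to which neither
Corollary~\ref{cor:colimit} nor Proposition~\ref{prop:mixed} applies. For such a
ring, Proposition~\ref{prop:index} shows only that $\ft(X/R)$ contains a power of
$p$ for each proper surjection $X\to\Spec(R)$.
\end{enumerate}
\end{remark}

\end{document}
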